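\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mutual}{Mutual Intersection Theorem}
\newtheorem*{selfint}{Self-Intersection Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\axes}{\mathcal{A}_L}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Goldman bracket counts intersections]{The Goldman bracket counts
intersections on surfaces and orbifolds: a proof by the cosine rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldman's bracket of two closed curves is a signed sum over their intersection
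points, and its terms may cancel. In 2012 Chas and Gadgil showed that, on an
orientable hyperbolic surface or orbifold of finite type, cancellation stops
once one of the curves is raised to a high power, provided the two resulting
lengths differ. Thus the bracket determines intersection and self-intersection
numbers. We give a short proof of their theorem, in which the comparison of
quasi-geodesics is replaced by four applications of the hyperbolic cosine rule.

The proof weakens the condition on lengths to the condition that the two powers
are not conjugate. Combined with J{\o}rgensen's inequality, it also shows that
for self-intersections the exponent $32$ is high enough, whatever the curve and
the orbifold.
\end{abstract}

\maketitle

\section{Introduction}

In 1986 Goldman \cite{Gol} introduced a Lie bracket on the integer combinations
of free homotopy classes of directed closed curves on an oriented surface. If
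the curves $A$ and $B$ meet in transversal double points, the bracket of their
classes is
\[
[\cl{A},\cl{B}]=\sum_{P\in A\cap B}\mathrm{sign}(P)\,\cl{A\cdot_P B},
\]
where the loop $A\cdot_P B$ starts at $P$ and runs around $A$ and then around
$B$. The number of terms that survive in this sum, counted with multiplicity, is
a lower bound for the geometric intersection number of the two classes. One
would like to know when it is exact.

Goldman proved that a class whose bracket with a simple class vanishes can be
made disjoint from it. Chas \cite{Chas} proved that the bound is exact whenever
one class is simple, and gave distinct intersecting classes with bracket zero.
Taking powers restores the lost information. On surfaces with boundary, Chas and
Krongold \cite{CKr} recovered the self-intersection number of a class $x$ that
is not a proper power from the bracket of $x$ with $x^n$, for $n\ge3$. Chas and
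Gadgil \cite{CG} then extended the bracket to orbifolds and proved the following
two results. In them, $G$ is a finitely generated \emph{Fuchsian group}, that
is, a finitely generated discrete subgroup of $PSL(2,\R)$, and $p$ and $q$ are
positive integers.

\begin{mutual}
Let $x,y\in G$ be hyperbolic. If $\max(p,q)$ is large enough and $x^p$ and $y^q$
have different translation lengths, then the number of terms of
$[\cl{x^p},\cl{y^q}]$ is $pq$ times the intersection number of $x$ and $y$.
\end{mutual}

\begin{selfint}
Let $x\in G$ be hyperbolic and not a proper power. If $\max(p,q)$ is large
enough and $p\ne q$, then the number of terms of $[\cl{x^p},\cl{x^q}]$ is $2pq$
times the self-intersection number of $x$.
\end{selfint}

The Main Theorem of \cite{CG} says, more precisely, that ``large enough''
depends only on $G$ and on an upper bound for the translation lengths of $x$ and
$y$. We prove it here in that form. The proof needs only that $x^p$ and $y^q$
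are not conjugate, and this much is unavoidable, because the bracket of a class
with itself is zero.

The argument of \cite{CG}, which is the only earlier proof of the full statement
that we know, represents each term by an infinite zigzag in the hyperbolic
plane. It shows that the zigzags are uniform quasi-geodesics, bounds their
distance to their axes, and builds a neighborhood of a long side that avoids the
other sides. It deduces that the zigzags of two equal terms overlap, and finally
excludes the configurations in which they overlap without coinciding.

None of these steps is needed below. A term is described by a single triangle
with base on the axis of that term, and two terms that cancel have congruent
triangles on opposite sides of the axis. We compare a long side of the first
triangle with just two lines coming from the second. Discreteness keeps it away
from one of them, and the cosine rule then puts it so near the other that the
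two must be equal. This says that $x^p$ is conjugate to $y^q$. The computation
is the same whether one exponent is large or both are.

Several ingredients come from earlier work. The triangle is classical
\cite[Theorem 7.38.6]{B} and appears in \cite{CG}. The idea of concluding from
the fact that very close axes coincide is that of Chas and Gadgil, and
Lemma~\ref{separation} is a form of their separation lemma, with a shorter
proof. Kabiraj \cite{Kab} showed that equal terms have equal angles of
intersection, and Chas and Kabiraj \cite{CKa} observed that the zigzags of
canceling terms are mirror images. They, and later Wakuda \cite{W}, combined this
symmetry with the choice of an extremal angle to decide when brackets of powers
vanish. Those results cover small exponents but do not count terms. What we add
is the estimate in Lemma~\ref{noncanc}.

Sections~\ref{sec:int} and~\ref{sec:bracket} set up intersection numbers and the
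bracket. Section~\ref{sec:example} gives an example in which the exponent has to
grow with the lengths. Section~\ref{sec:sep} contains the cosine rule and the
separation of axes, and Section~\ref{sec:ncl} the Non-cancellation Lemma. In
Section~\ref{sec:main} we deduce the Main Theorem and then, as a supplement,
make its constant explicit.

\section{Geometric intersection numbers and double cosets}\label{sec:int}

Let $G$ be a Fuchsian group acting on the oriented hyperbolic plane $\HH$. A
hyperbolic element $x$ has a translation length $\tau_x$ and an axis $A_x$, which
we direct the way $x$ translates. Two lines \emph{cross} if they have exactly one
point in common. The Main Theorem rests on the following textbook facts
\cite[Chapters 5, 8 and 10]{B}.

\begin{itemize}
\item[(F1)] If $K\subset\HH$ is compact, then $hK$ meets $K$ for only finitely
many $h\in G$.
\item[(F2)] Distinct axes of hyperbolic elements of $G$ have no common endpoint.
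The elements of $G$ preserving a directed axis form an infinite cyclic group.
\item[(F3)] If $G$ is finitely generated, some compact subset of $\HH$ meets a
$G$-translate of every axis. (The convex core of $\HH/G$ is compact once disjoint
cusp neighborhoods are removed, and no closed geodesic lies in a cusp
neighborhood.)
\end{itemize}

Free homotopy classes of closed curves on the orbifold $\HH/G$ are identified
with conjugacy classes of $G$. The class $\cl{x}$ is represented by the
projections of the smooth paths $\gamma\colon\R\to\HH$ with
$\gamma(t+1)=x\gamma(t)$. The \emph{intersection number} $i(x,y)$ is the least
number of intersections between representatives of $\cl x$ and $\cl y$ that avoid
the cone points and meet transversally. Intersections are counted with
multiplicity, that is, as pairs of parameters in $\R/\Z$. The
\emph{self-intersection number} $\mathrm{si}(x)$ is defined likewise, with one
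representative and unordered pairs of distinct parameters.

For hyperbolic $x,y\in G$ generating the subgroups $X$ and $Y$, put
\[
I(x,y)=\{XhY\in X\backslash G/Y : hA_y \text{ crosses } A_x\}.
\]
Only finitely many double cosets satisfy $d(A_x,hA_y)\le1$. Indeed, each has a
representative that brings a fixed segment of $A_y$ of length $\tau_y$ within
distance $1$ of a fixed segment of $A_x$ of length $\tau_x$, and (F1) applies. In
particular $I(x,y)$ is finite. The next statement is standard (see
\cite{FHS,Scott,CG}); we prove it to account for the cone points.

\begin{proposition}\label{count}
If $x,y\in G$ are hyperbolic, then $i(x,y)=|I(x,y)|$. If $x$ is not a proper
power, then $2\,\mathrm{si}(x)=|I(x,x)|$.
\end{proposition}

\begin{proof}
Let $\gamma$ and $\delta$ be paths as above for $x$ and $y$. The intersections of
their projections correspond to the triples $(s,t,h)\in\R^2\times G$ with
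$\gamma(s)=h\delta(t)$, modulo $(s,t,h)\sim(s+j,t+k,x^jhy^{-k})$. Thus each
intersection belongs to a double coset. If $hA_y$ crosses $A_x$, then $h\delta$
and $\gamma$ have linked endpoints, so they meet. Hence $i(x,y)\ge|I(x,y)|$.

For equality, let $\gamma$ and $\delta$ run to the left of $A_x$ and $A_y$ at
constant distances $r$ and $2r$, with $r>0$ small and chosen to avoid the cone
points. If $hA_y$ crosses $A_x$, then $h\delta$ and $\gamma$ are circular arcs
with linked endpoints, and meet once, transversally. If $hA_y=A_x$ they do not
meet, because $r\ne2r$. For all other $h$ the distance $d(A_x,hA_y)$ has a
positive lower bound, by (F2) and the finiteness above, so again they do not
meet.

For self-intersections, repeat the argument with $\delta=\gamma$, and discard the
triples with $s-t\in\Z$, all of which have $h\in X$. Each self-intersection is
then counted twice. Only the case $hA_x=A_x$ changes. If $h$ preserves the
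direction of $A_x$, then $h\in X$ by (F2), and its triples are discarded ones. If
$h$ reverses it, then $h\gamma$ and $\gamma$ lie on opposite sides of $A_x$.
\end{proof}

\section{The bracket of powers on an orbifold}\label{sec:bracket}

When $A_a$ and $A_b$ cross, let $\iota(a,b)=\pm1$ be the sign of the angle from
$A_a$ to $A_b$, measured counterclockwise and taken in $(-\pi,\pi)$. The bracket
of \cite{CG}, which is Goldman's when $G$ has no torsion, is defined on
hyperbolic classes by
\[
[\cl x,\cl y]=\sum_{XhY\in I(x,y)}\iota(x,hyh^{-1})\,\cl{x\,hyh^{-1}}.
\]
Replacing $h$ by $h^{-1}$ shows that it is skew-symmetric.

\begin{lemma}\label{powers}
For hyperbolic $x,y\in G$ and positive integers $p$ and $q$,
\[
[\cl{x^p},\cl{y^q}]
=pq\sum_{XhY\in I(x,y)}\iota(x,hyh^{-1})\,\cl{x^p\,hy^qh^{-1}}.
\]
\end{lemma}

\begin{proof}
If $hA_y$ crosses $A_x$, then $X\cap hYh^{-1}$ is trivial, so the elements
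$x^jhy^k$ are all distinct. Hence $XhY$ splits into exactly $pq$ double cosets of
the groups generated by $x^p$ and $y^q$. Replacing $h$ by $x^jhy^k$ conjugates
the pair $(x^p,hy^qh^{-1})$ by $x^j$, which changes neither its sign nor the class
of its product.
\end{proof}

Each term of the bracket comes with a triangle \cite[Theorem 7.38.6]{B}. Let
$A_a$ and $A_b$ cross at $P$. Let $Q$ be the point of $A_a$ at distance
$\tau_a/2$ after $P$, and $R$ the point of $A_b$ at distance $\tau_b/2$ before
$P$. We call $PQR$ the \emph{triangle of $(a,b)$}, and write $\theta$, $\alpha$,
$\beta$ for its angles at $P$, $Q$, $R$ (Figure~\ref{fig}).

\begin{lemma}\label{triangle}
The product $ab$ is hyperbolic, its axis runs from $R$ to $Q$, and
$d(R,Q)=\tau_{ab}/2$. The angle from $A_{ab}$ to $A_a$ is $-\iota(a,b)\,\alpha$,
and the angle from $A_{ab}$ to $A_b$ is $\iota(a,b)\,\beta$.
\end{lemma}

\begin{proof}
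Write $\sigma_Z$ for the half-turn about $Z$. Then $a=\sigma_Q\sigma_P$ and
$b=\sigma_P\sigma_R$, so $ab=\sigma_Q\sigma_R$. This is the first assertion. For
the second, $A_b$ runs from $R$ to $P$, $A_a$ runs from $P$ to $Q$, and
$\iota(a,b)=1$ exactly when this route turns right at $P$, that is, when $P$ is to
the left of $A_{ab}$.
\end{proof}

\section{An example}\label{sec:example}

This section is not used in the proofs. It shows that in the Mutual Intersection
Theorem no exponent $p$ serves for all $y$, even with $G$ and $x$ fixed.

In $PSL(2,\Z)$ take $T(z)=z+1$ and $x(z)=(2z+1)/(z+1)$. The axis of $x$ runs from
$\xi_-=(1-\sqrt5)/2$ to $\xi_+=(1+\sqrt5)/2$. Put
\[
y=T^{-1}x^pT^{-3},\qquad y'=T^{-2}yT^2=T^{-3}x^pT^{-1}.
\]
For large $p$ these are hyperbolic. As $p\to\infty$, the axis of $y$ tends to the
line from $\xi_-+3$ to $\xi_+-1$, and that of $y'$ to the line from $\xi_-+1$ to
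$\xi_+-3$. These lines cross $A_x$ with opposite signs. Since
$x^py=(x^pT^{-1})(x^pT^{-3})$ is conjugate to $x^py'$, there is cancellation in
$[\cl{x^p},\cl y]$ for every large $p$. Yet $|\tr y/\tr x^p|$ tends to
$4/\sqrt5-1<1$, so $\tau_y<p\tau_x$.

\section{Separation of axes}\label{sec:sep}

In the hyperboloid model, with quadratic form $z_1^2+z_2^2-z_3^2$, each line has
a unit normal vector, unique up to sign. For lines $l$ and $m$, let $\kappa(l,m)$
be the absolute value of the inner product of their unit normals.

\begin{lemma}[Cosine rule]\label{cosine}
If $l$ and $m$ cross a directed line at signed angles $\varphi$ and $\psi$, at
points a distance $d$ apart, then
\begin{equation}\label{cos}
\kappa(l,m)=|\cos\varphi\cos\psi+\sin\varphi\sin\psi\cosh d\,|.
\end{equation}
\end{lemma}

\begin{proof}
Take the directed line to be $t\mapsto(\sinh t,0,\cosh t)$. The line crossing it
at time $t$ at angle $\varphi$ has unit normal
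$(-\sin\varphi\cosh t,\ \cos\varphi,\ -\sin\varphi\sinh t)$. Now take the inner
product of two such vectors.
\end{proof}

Setting $d=0$ shows that $\kappa=|\cos\theta|<1$ for lines crossing at an angle
$\theta$. Setting $\varphi=\psi=\pi/2$ shows that $\kappa=\cosh d>1$ for lines at
distance $d>0$. Also, if a side of a triangle has length $d$ and adjacent angles
$\varphi$ and $\psi$, then the other two sides have $\kappa<1$, and \eqref{cos}
gives
\begin{equation}\label{two}
\sin\varphi\,\sin\psi\,\cosh d\le2.
\end{equation}

Let $\axes$ be the set of undirected axes of the hyperbolic elements of $G$ with
translation length at most $L$. It is invariant under $G$.

\begin{lemma}\label{separation}
Let $G$ be finitely generated and let $L>0$. There are $\tau_0>0$ and
$\eps\in(0,1]$ such that every hyperbolic element of $G$ has translation length
at least $\tau_0$, and
\begin{equation}\label{gap}
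|\kappa(l,m)-1|\ge\eps\quad\text{for all distinct } l,m\in\axes.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be a compact set as in (F3). Let $F$ consist of the hyperbolic $u\in G$
with $\tau_u\le L$ and $d(A_u,K)\le L+1$. By (F1), $F$ is finite. Every hyperbolic
element of length at most $L$ has a conjugate in $F$, and this gives $\tau_0$.

Suppose that $\tau_u,\tau_v\le L$ and $A_u\ne A_v$. If $d(A_u,A_v)>1$, then
$\kappa(A_u,A_v)>\cosh1$. Otherwise, conjugate the pair so that $A_u$ meets $K$,
and then by a power of $u$ so that $d(A_v,K)\le L+1$. Now $u,v\in F$. So such
pairs give finitely many values of $\kappa$, and by (F2) none of them is $1$.
\end{proof}

\section{The Non-cancellation Lemma}\label{sec:ncl}

\begin{lemma}\label{noncanc}
Let $\eps\in(0,1]$ satisfy \eqref{gap}. Let $(a,b)$ and $(a',b')$ be pairs of
hyperbolic elements of $G$, each with crossing axes that belong to $\axes$, such
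that
\[
ab=a'b',\qquad \tau_a=\tau_{a'},\qquad \tau_b=\tau_{b'},
\]
and $\iota(a,b)=1$, $\iota(a',b')=-1$. If $\cosh(\tau_a/2)\ge14/\eps^2$, then $a$
is conjugate to $b'$ in $G$.
\end{lemma}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1,font=\small]
\draw[->] (0.2,0)--(11,0) node[right]{$A_g$};
\draw[thick] (1,0)--(3,1.5)--(7,0);
\draw[thick,dashed] (4,0)--(6,-1.5)--(10,0);
\fill (1,0) circle (1.6pt) node[below]{$R$};
\fill (3,1.5) circle (1.6pt) node[above]{$P$};
\fill (7,0) circle (1.6pt) node[above]{$Q$};
\fill (4,0) circle (1.6pt) node[above]{$R'$};
\fill (6,-1.5) circle (1.6pt) node[below]{$P'$};
\fill (10,0) circle (1.6pt) node[above]{$Q'$};
\node at (1.75,0.22) {$\beta$};
\node at (3.05,1.15) {$\theta$};
\node at (5.9,0.18) {$\alpha$};
\node at (1.65,1) {$A_b$};
\node at (5.1,1.1) {$A_a$};
\node at (4.75,-0.95) {$m$};
\node at (8.2,-1) {$l$};
\node at (5.6,-0.2) {$s$};
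\node at (8.3,-0.2) {$t$};
\end{tikzpicture}
\caption{The triangles of two canceling terms, drawn schematically, when $Q$ lies
between $R'$ and $Q'$.}\label{fig}
\end{figure}

\begin{proof}
Put $g=ab$, and let $PQR$ and $P'Q'R'$ be the triangles of the two pairs. By
Lemma~\ref{triangle} their corresponding sides are equal, so they have the same
angles $\theta,\alpha,\beta$. The points of the $g$-orbits of $Q'$ and $R'$
alternate along $A_g$ at intervals of $\tau_g/2$. Thus $Q$ lies between some
$g^jQ'$ and some $g^kR'$, at distances $t\ge0$ and $s\ge0$ from them
respectively, with $s+t=\tau_g/2$. Put $l=g^jA_{a'}$ and $m=g^kA_{b'}$. By
Lemma~\ref{triangle}, the lines $A_a$, $l$, $m$ cross $A_g$ at $Q$, $g^jQ'$,
$g^kR'$, at the angles $-\alpha$, $\alpha$, $-\beta$. We will show that $m=A_a$.

By \eqref{gap}, $\sin^2\theta\ge1-|\cos\theta|\ge\eps$. So \eqref{two}, applied to
the side $PQ$, gives
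\[
\sin\alpha\le\frac{2}{\sin\theta\cosh(\tau_a/2)}\le\frac{\eps^{3/2}}{7}.
\]
In particular $\alpha\ne\pi/2$, and therefore $l\ne A_a$. By \eqref{cos} we have
$\kappa(A_a,l)=|1-\sin^2\alpha\,(1+\cosh t)|$, so \eqref{gap} gives
\[
\eps\le2\sin^2\alpha\,\cosh t.
\]
Next apply \eqref{two} to the side $RQ$, which has length $s+t$. Since
$\cosh s\cosh t\le\cosh(s+t)$, we get
\[
\sin\beta\,\cosh s\le\frac{2}{\sin\alpha\cosh t}
\le\frac{4\sin\alpha}{\eps}\le\frac47\sqrt\eps .
\]
Thus $\sin\alpha$, $\sin\beta$ and $\sin\beta\cosh s$ are all at most
$\frac47\sqrt\eps$. By \eqref{cos} again,
\begin{align*}
|\kappa(A_a,m)-1|&\le1-|\cos\alpha\cos\beta|+\sin\alpha\sin\beta\cosh s\\
&\le\sin^2\alpha+\sin^2\beta+\sin\alpha\sin\beta\cosh s
\le\tfrac{48}{49}\,\eps .
\end{align*}
Now \eqref{gap} forces $m=A_a$.

These two lines cross $A_g$ at the angles $-\beta$ and $-\alpha$, both in
$(-\pi,0)$. Hence they have the same direction, and $\alpha=\beta$. The triangle
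$PQR$ is then isosceles, so $\tau_a=\tau_b=\tau_{b'}$. The elements $a$ and
$g^kb'g^{-k}$ have the same directed axis and the same translation length, so they
are equal.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

For an integer combination $z$ of conjugacy classes, let $M(z)$ be the sum of the
absolute values of its coefficients. This is its number of terms, counted with
multiplicity.

\begin{mainthm}
Let $G$ be a finitely generated Fuchsian group and let $L>0$. There is $p_0$ with
the following properties. Let $p$ and $q$ be positive integers with
$\max(p,q)\ge p_0$, and let $x,y\in G$ be hyperbolic with $\tau_x,\tau_y\le L$.
\begin{enumerate}
\item If $x^p$ is not conjugate to $y^q$, and in particular if
$p\tau_x\ne q\tau_y$, then
\[
M\big([\cl{x^p},\cl{y^q}]\big)=pq\cdot i(x,y).
\]
\item If $p\ne q$ and $x$ is not a proper power, then
\[
M\big([\cl{x^p},\cl{x^q}]\big)=2pq\cdot\mathrm{si}(x).
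\]
\end{enumerate}
\end{mainthm}

\begin{proof}
Take $\tau_0$ and $\eps$ from Lemma~\ref{separation}, and choose $p_0>0$ with
$\cosh(p_0\tau_0/2)\ge14/\eps^2$. By skew-symmetry we may assume $p\ge p_0$.

Suppose that two summands in Lemma~\ref{powers} have the same class and opposite
signs. After conjugating one of them, we have pairs $(a,b)$ and $(a',b')$ of signs
$1$ and $-1$ with $ab=a'b'$, where $a,a'$ are conjugates of $x^p$ and $b,b'$ are
conjugates of $y^q$. Their axes are translates of $A_x$ and $A_y$, so they belong
to $\axes$. By Lemma~\ref{noncanc}, $x^p$ is conjugate to $y^q$.

Under the hypothesis of (1) there is therefore no cancellation, and the bracket
has $pq\,|I(x,y)|$ terms. This applies to $y=x$ when $p\ne q$.
Proposition~\ref{count} now gives both statements.
\end{proof}

Finite generation served only to provide $\tau_0$ and $\eps$. One can get explicit
values instead from J{\o}rgensen's inequality \cite[Theorem 5.4.1]{B}. Writing
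$D(u,v)=\tr(uvu^{-1}v^{-1})-2$, it states that $|\tr^2w-4|+|D(w,u)|\ge1$ whenever
$w$ and $u$ generate a non-elementary discrete group.

\begin{corollary}\label{explicit}
Let $G$ be any Fuchsian group. Statement \textup{(1)} of the Main Theorem holds
whenever $\max(p\tau_x,q\tau_y)\ge12L+14$, and statement \textup{(2)} holds
whenever $\max(p,q)\ge32$.
\end{corollary}

\begin{proof}
Let $u,v\in G$ be hyperbolic, with distinct axes and lengths at most $L$. Put
$D=D(u,v)$ and $\kappa=\kappa(A_u,A_v)$. Take $u$ diagonal and write
$v=\cosh(\tau_v/2)\,\mathrm{Id}+\sinh(\tau_v/2)\,V$. The traceless matrix $V$ has
determinant $-1$ and diagonal entries $\pm\kappa$. Multiplying out gives
\begin{equation}\label{comm}
D=4\sinh^2(\tau_u/2)\sinh^2(\tau_v/2)\,(\kappa^2-1).
\end{equation}
We use the standard device of applying J{\o}rgensen's inequality to the commutator
$w=uvu^{-1}v^{-1}$. The group generated by $w$ and $u$ is non-elementary, since it
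contains $u$ and $vuv^{-1}$, whose axes differ. We have $\tr w=D+2$, and the trace
identities give $D(w,u)=D\,(D-4\sinh^2(\tau_u/2))$. Hence either $|D|\ge1$ or
$|D|\,(6+4\sinh^2(L/2))\ge1$. In both cases $|D|\ge e^{-L}/6$.

By \eqref{comm}, $|\kappa^2-1|\ge\frac23e^{-3L}$, so \eqref{gap} holds with
$\eps=e^{-3L}/5$. If $p\tau_x\ge12L+14$, then
$\cosh(p\tau_x/2)\ge e^{6L+7}/2>14/\eps^2$, and the proof of the Main Theorem
applies. With skew-symmetry, this gives the first claim.

For the second, take $L=\tau_x$. If $I(x,x)$ is empty, both sides of (2) are zero.
Otherwise \eqref{comm}, for two conjugates of $x$ with crossing axes, gives
$24\,e^{L}\sinh^4(L/2)\ge1$. This forces $L>0.7$, and so $32\tau_x\ge12L+14$.
\end{proof}

In particular, for hyperbolic $x$ not a proper power and $n\ge32$, the bracket
$[\cl x,\cl{x^n}]$ has $2n\cdot\mathrm{si}(x)$ terms, on closed surfaces as well.
This count is conjectured in \cite{CKa} for all $n\ge2$. Section~\ref{sec:example}
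shows that $12L+14$ cannot be replaced by a sublinear function of $L$.

\end{document}
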